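# Elementary and non-dense planes in hyperbolic 3-orbifolds with geodesic core boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved, by listing them all, that the elementary planes of the Apollonian orbifold have bounded area and form a closed set. We prove this for every geometrically finite hyperbolic 3-orbifold with totally geodesic core boundary, and for a larger class of planes. We also prove that, among the planes meeting the interior of the core, the non-dense ones form a set of Hausdorff dimension zero. This is new even for the Apollonian orbifold.

## 1. Introduction

Throughout, $\Gamma<\mathrm{PSL}_2(\mathbb C)$ is a geometrically finite Kleinian group, and the convex core of $M=\Gamma\backslash\mathbb H^3$ has nonempty interior and nonempty totally geodesic boundary. Torsion and cusps of both ranks are allowed. The limit set $\Lambda$ is the complement of a family $\mathcal B$ of disjoint open round disks. The basic example is the Apollonian gasket. Let $\Delta$ be the convex hull of $\Lambda$.

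Let $\mathcal C$ be the three-dimensional space of oriented circles, and $\mathcal C_\Lambda$ the set of circles meeting $\Lambda$. Let $\mathcal C^*\subset\mathcal C_\Lambda$ be the set of *separating* circles, those with points of $\Lambda$ on both sides. A separating circle $C$ is *elementary* if $C\cap\Lambda$ is countable, and $\mathcal E$ denotes the set of elementary circles. The *core area* of a circle spanning the plane $P$ is the area of $P\cap\Delta$ modulo its stabilizer in $\Gamma$.

### Previous results

When the disks have disjoint closures, $\mathcal E$ is empty and every $\Gamma$-orbit in $\mathcal C^*$ is closed or dense in $\mathcal C_\Lambda$. This is due to McMullen–Mohammadi–Oh [MMO] and Benoist–Oh [BO]. Much less is known when some disks are tangent.

- Khalil [K] showed that the unipotent recurrence behind those theorems fails generically. He gave two sufficient conditions for density, and proved that $\Gamma C$ is closed when $C\cap\Lambda$ is finite.
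- Zhang [Z] proved that an elementary circle has a closed orbit if $C\cap\Lambda$ has finitely many accumulation points, or if $M$ covers an arithmetic manifold.
- For the Apollonian group, Zhang listed all elementary circles. He deduced his main theorems: $\mathcal E$ is closed, core areas are at most $8\pi$, and the stabilizer has at most 10 orbits on $C\cap\Lambda$. He transferred closedness and bounded area to chains of Apollonian manifolds. He asked whether the results generalize further, and whether they can be proved without a list.

The classification of orbit closures in the presence of tangencies is open, even for the Apollonian group; see [O] and the introduction of [Mi]. I know of no earlier bound on the dimension of the set of non-dense circles in this setting.

### New results

A circle *crosses* $B\in\mathcal B$ if it meets $\partial B$ transversally. Let $\mathcal F_k$ be the set of circles that cross at least one disk and make at most $k$ different angles, measured in $(0,\pi/2]$, with the disks they cross.

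**Theorem A.** *For every $\Gamma$ as above:*

1. *A separating circle is elementary if and only if its orbit is closed and its stabilizer is an elementary group.*
2. *$\mathcal E$ is closed in $\mathcal C$. Hence the union of the elementary planes is closed in $M$.*
3. *For $C\in\mathcal E$, the core area and the number of orbits of the stabilizer on $C\cap\Lambda$ are bounded in terms of $\Gamma$.*
4. *More generally, $\mathcal E\subset\mathcal F_2$, and each $\mathcal F_k$ is closed and countable. It consists of closed orbits of uniformly bounded core area, and all its accumulation points are elementary.*

**Theorem B.** *Let $X\subset\mathcal C$ be closed and $\Gamma$-invariant, with $X\not\supset\mathcal C_\Lambda$. Then every compact subset of $(X\cap\mathcal C^*)\setminus\mathcal E$ has Assouad dimension zero. Consequently, the set of separating circles whose orbit is not dense in $\mathcal C_\Lambda$ has Hausdorff and packing dimension zero.*

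The Assouad dimension of a set is the infimum of those $\alpha$ for which its intersection with any ball of radius $R$ is covered by $O((R/\rho)^\alpha)$ balls of radius $\rho<R$. It bounds the upper box dimension. Removing $\mathcal E$ in Theorem B is necessary: for the Apollonian gasket as normalized in [Z], the lines $\operatorname{Re}z=1/n$ are elementary, and they form a set of Assouad dimension one.

The constants in Theorem A are not explicit. We do not prove the full closed-or-dense dichotomy; Theorem B confines any failure of it to a set of dimension zero.

Several ideas come from earlier work. Lemmas 2 and 3 are versions of arguments in [MMO], and the use of three crossing angles to determine a circle is from [Z]. Lemma 5 is a variant of the discretized Elekes–Rónyai theorem of Raz and Zahl [RZ]. Section 6 compares the traces of a family of planes on two boundary planes. Miller [Mi] uses a related comparison to classify invariant measures in the convex cocompact case.

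## 2. Preliminaries

Both theorems follow from the same statements for a normal subgroup of finite index, so we assume that $\Gamma$ is torsion-free.

Let $\langle\cdot,\cdot\rangle$ be the form of signature $(+,+,+,-)$ on $\mathbb R^4$, and $\|\cdot\|$ the Euclidean norm. For $\xi\in S^2$ put $\hat\xi=(\xi,1)$, so that $\langle\hat\xi,\hat\eta\rangle=-|\xi-\eta|^2/2$. Identify $\mathcal C$ with $\{v:\langle v,v\rangle=1\}$. The vector $v$ has circle $C_v=\{\xi:\langle v,\hat\xi\rangle=0\}$, plane $P_v$ and stabilizer $\Gamma_v$. The planes meeting a given compact subset of $\mathbb H^3$ form a compact subset of $\mathcal C$.

Write a disk of $\mathcal B$ as $B=\{\xi:\langle b,\hat\xi\rangle>0\}$ with $b\in\mathcal C$. Then $v$ crosses $B$ exactly when $|\langle v,b\rangle|<1$. In that case we call $|\langle v,b\rangle|$ the *label* of $v$ at $B$. It is the cosine of the crossing angle.

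A circle crossing a disk is separating, and a separating circle crosses every disk it meets. A circle crossing two disks at their point of tangency has the same label at both. For $X\subset\mathcal C$, let $X^\times$ be the set of circles in $X$ that cross some disk.

We use the following standard geometry.

- The double of the core has finite volume. There are finitely many orbits of disks, and each $\Gamma_b\backslash P_b$ has finite area. Hence every complete geodesic in $\Gamma_b\backslash P_b$ meets a fixed compact set.
- The set $\Lambda$ has area zero. Its points are conical, except for countably many parabolic points.
- There is an invariant family of disjoint closed horoballs at the parabolic points such that $\Gamma$ is cocompact on the complement $\Delta_0\subset\Delta$ of their interiors. A rank two horoball misses $\partial\Delta$. A rank one horoball meets only the two boundary planes whose disks are tangent at its base point.

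We also quote four theorems.

**(Q1)** [FS, W]. The frame flow is ergodic for the Bowen–Margulis–Sullivan measure, which is finite and whose support is the set of frames with both endpoints in $\Lambda$. Hence a dense set of $\xi\in\Lambda$ is *transitive*: the forward orbit of any frame pointing to $\xi$ accumulates on all of that support.

**(Q2)** [D, Ch. V]. If $\Gamma_v$ is non-elementary and $\zeta$ is fixed by one of its hyperbolic elements, then the closure of $\Gamma_v\hat\zeta$ contains $\mathbb R_{>0}\hat\zeta$.

**(Q3)** [R, S]. A geodesic plane in a finite-volume hyperbolic 3-manifold is dense or has a lattice stabilizer.

Write $|T|_\rho$ for the least number of sets of diameter $\rho$ covering $T$.

**(Q4)** (Bourgain's projection theorem [B]; see also [H, Thm. 1].) For $0<s<1$ there is $\varepsilon>0$ such that the following holds for small $\rho$. Let $G\subset[0,1]^2$ be $\rho$-separated with $\#G\ge\rho^{-2s+\varepsilon}$, and let $\mu$ be a probability measure on directions. Suppose that, for all $\ell\ge\rho$, balls of radius $\ell$ contain at most $\rho^{-\varepsilon}\ell^s\#G$ points of $G$, and arcs of length $\ell$ have $\mu$-measure at most $\rho^{-\varepsilon}\ell^s$. Then the orthogonal projection $\pi$ in some direction of $\operatorname{supp}\mu$ satisfies $|\pi G'|_\rho\ge\rho^{-s-\varepsilon}$ for every $G'\subset G$ with $\#G'\ge\rho^\varepsilon\#G$.

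**Lemma 1.** *For three distinct disks of $\mathcal B$, the map $v\mapsto(\langle v,b_i\rangle)_{i=1}^3$ is at most two-to-one on $\mathcal C$.*

*Proof.* If the $b_i$ were dependent, the circles $\partial B_i$ would lie in a pencil. As they do not cross, one would separate the other two, which is impossible. So each fibre lies on an affine line. If that line lay in the quadric $\mathcal C$, its direction would be a null vector orthogonal to all the $b_i$. But three disjoint round disks have no common boundary point. ∎

## 3. Proper invariant sets

Call $X\subset\mathcal C$ *proper* if it is closed, $\Gamma$-invariant, and does not contain $\mathcal C_\Lambda$.

**Lemma 2.** *A closed invariant set is proper if and only if none of its circles contains a transitive point.*

*Proof.* Suppose that $C_v$ contains a transitive point. Flowing a frame tangent to $P_v$ towards that point shows that $\overline{\Gamma v}$ contains every circle meeting $\Lambda$ at least twice. These circles are dense in $\mathcal C_\Lambda$, since $\Lambda$ is perfect. The converse is clear. ∎

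Thus the circles of a proper set cannot cover an open set that meets $\Lambda$. Also, $X\cup-X$ is proper whenever $X$ is, so we always assume $X=-X$.

**Lemma 3.** *Let $X$ be proper, and let $v_n\in X\setminus\{v\}$ converge to $v$, with $(v_n-v)/\|v_n-v\|\to w$. Suppose that $\Gamma_v$ is non-elementary and $\langle w,\hat\eta\rangle>0$ for some limit point $\eta$ of $\Gamma_v$. Then the disk $\{\xi:\langle v,\hat\xi\rangle<0\}$ misses $\Lambda$.*

*In particular, a separating circle of $X$ with non-elementary stabilizer is isolated in $X$.*

*Proof.* Moving $\eta$ slightly, we may assume it is the repelling point of a hyperbolic $g\in\Gamma_v$, with attracting point $\zeta$. Then $g$ multiplies $\hat\zeta$ by some $\lambda>1$, multiplies $\hat\eta$ by $\lambda^{-1}$, and fixes their orthogonal complement.

The $\hat\zeta$-component of $w$ is $\langle w,\hat\eta\rangle/\langle\hat\zeta,\hat\eta\rangle<0$. Choose $k_n$ with $\lambda^{k_n}\|v_n-v\|\in[1,\lambda]$. A subsequence of $g^{k_n}v_n$ then converges to $v-c\hat\zeta$ with $c>0$. By (Q2), $X$ contains $v-t\hat\zeta$ for all $t>0$. These circles cover the stated disk, so it misses $\Lambda$.

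For the last assertion, note that $w$ is a nonzero vector of $v^\perp$, and that any three points of $C_v$ span $v^\perp$. So the hypothesis holds for $(v_n)$ or for $(-v_n)$. ∎

**Lemma 4.** *Let $X$ be proper.*

*(a) The labels of circles in $X$ are bounded away from 1.*

*(b) $X^\times$ is closed in $\mathcal C$, and the other separating circles of $X$ are isolated in $X$.*

*(c) Every circle in $X^\times$ crosses at least three disks.*

*Proof.* (a) Otherwise, for some fixed $b$, there are circles $v_n=a_nb+\sqrt{1-a_n^2}\,e_n$ in $X$ with $a_n\uparrow1$. Here $e_n\in b^\perp$ is a unit normal to the geodesic $P_{v_n}\cap P_b$. After applying elements of $\Gamma_b$, we may assume $e_n\to e$. Then $v_n\to b$ in the direction $e$, and $\langle e,\cdot\rangle$ takes both signs on $\partial B$. By Lemma 3, the exterior of $\overline B$ misses $\Lambda$, which is false.

(b) A separating circle that crosses no disk lies in $\Lambda$. Its plane lies in $\Delta$, so it is not dense in the double of the core. By (Q3), its stabilizer in the fundamental group of the double is a lattice. This stabilizer preserves $\Delta$, so it lies in $\Gamma$. Lemma 3 shows that the circle is isolated.

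Now let $v_n\in X^\times$ converge to $v$. If $C_v$ meets a disk $B$, then $v_n$ crosses $B$ for large $n$, and so does $v$ by (a). Otherwise $C_v\subset\Lambda$. By the previous paragraph $v$ is not separating, so we may assume $v=b$ for some disk $B$.

By (a), $v_n$ does not cross $B$ for large $n$, so $C_{v_n}$ misses $B$. Thus $\langle v_n,\hat\eta\rangle\ge0$ on $\partial B$. Any limiting direction $w$ is therefore nonnegative on $\partial B$, and positive somewhere on it. Lemma 3 gives the same contradiction as in (a).

(c) Suppose that $C_v\cap\Lambda$ contains an arc. Choose a conical point $\xi$ inside the arc, points $q_n\in P_v$ tending to $\xi$, and $\gamma_n\in\Gamma$ with $\gamma_nq_n$ bounded. Any limit of $\gamma_nv$ is a circle contained in $\Lambda$, contrary to (b).

So the arcs $C_v\cap B$ are dense in $C_v$. If there were only one, $C_v$ would not cross its disk. If there were only two, the closures of two disks would share two points. ∎

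## 4. Proof of Theorem A

**Step 1: $\mathcal F_k$ is closed.** Almost every circle in $\mathcal C^\times$ meets $\Lambda$ in a null set, avoids all tangency points, and has different labels at different disks. Such a circle crosses infinitely many disks, so it has infinitely many labels.

Having more than $k$ labels is an open condition. Hence $X=\overline{\mathcal F_k}$ is proper and $X^\times=\mathcal F_k$. Now apply Lemma 4(b).

**Step 2: the orbits in $\mathcal F_k$.** Let $\mathcal K\subset\mathcal C$ be compact. By Lemma 4(c), $\mathcal K\cap\mathcal F_k$ is covered by finitely many open sets, on each of which three fixed disks are crossed. The set of labels is constant along an orbit. By Lemma 1, an orbit in $\mathcal F_k$ has at most $2(2k)^3$ points in each of these open sets. Therefore
$$\sup_{v\in\mathcal F_k}\#(\Gamma v\cap\mathcal K)<\infty.\tag{1}$$
In particular, these orbits are closed.

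Any closed orbit $\Gamma v$ is discrete, by Baire's theorem. Suppose that $\xi\in C_v$ is conical, and take $q_n,\gamma_n$ as in the proof of Lemma 4(c). Then $\gamma_nv$ takes finitely many values, so $\xi$ is a limit point of $\Gamma_v$. Thus, whenever $\Gamma v$ is closed,
$$C_v\cap\Lambda\subset\Lambda(\Gamma_v)\cup\{\text{parabolic points}\}.\tag{2}$$

This proves the "if" part of assertion 1. Together with Lemma 3, it shows that the accumulation points of $\mathcal F_k$ are elementary. By (2) and Lemma 4(c), every circle of $\mathcal F_k$ passes through three points fixed by nontrivial elements of $\Gamma$. So $\mathcal F_k$ is countable.

**Step 3: $\mathcal E\subset\mathcal F_2$.** Let $v\in\mathcal E$. An isolated point of $C_v\cap\Lambda$ is a point of tangency, so the labels on its two sides agree. If $C_v\cap\Lambda$ is finite, then $v\in\mathcal F_1$.

Otherwise the derived set of $C_v\cap\Lambda$ is countable, compact and nonempty, so it has an isolated point $\xi$. Choose an open arc $J\subset C_v$ that meets the derived set only in $\xi$. The label is constant on each side of $\xi$ in $J$, with values $a$ and $a'$. There are distinct crossed disks $B_n$ converging to $\xi$, say with label $a$.

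Choose $q_n\in P_v\cap P_{b_n}$ and $\gamma_n\in\Gamma$ such that, along a subsequence, $\gamma_nb_n=b$ is constant, $\gamma_nq_n$ is bounded, and $\gamma_nv\to u$. Then $u$ crosses $B$, with label $a$.

Since $q_n\to\xi$, the diameter of $\gamma_n(C_v\setminus J)$ tends to zero. Hence every disk crossed by $u$ meets $\gamma_nJ$ for large $n$, and the label of $\gamma_nv$ there is $a$ or $a'$. So $u\in\mathcal F_2$, and $u$ crosses three disks. By Lemma 1, $\gamma_nv$ takes only finitely many values. It therefore equals $u$ for large $n$, and $v\in\mathcal F_2$.

Thus $\Gamma v$ is closed. The group $\Gamma_v$ is elementary because its limit set is countable. This completes assertion 1. Assertion 2 follows because the accumulation points of $\mathcal F_2$ are elementary.

**Step 4: area.** Let $v\in\mathcal F_k$ and $Q=P_v\cap\Delta$. Choose a ball whose translates cover $\Delta_0$, and apply (1) to the planes meeting it. It follows that $Q\cap\Delta_0$ is covered, modulo $\Gamma_v$, by boundedly many disks of bounded radius in $P_v$. So the following are bounded modulo $\Gamma_v$, in terms of $\Gamma$ and $k$:

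- the area of $Q\cap\Delta_0$;
- the number of horoballs $H$ that meet $Q$;
- the total length of the curves $Q\cap\partial H$.

The region $Q\cap H$ is $P_v\cap H$ cut by at most two geodesics. If the base point of $H$ lies on $C_v$, the region is a horodisk or a spike. Its area then equals the length of its horocyclic boundary, both taken modulo the stabilizer.

Otherwise the region is a disk, or the union of a polygon with at most four sides and at most two circular segments. In $\mathbb H^2$, area is at most perimeter, so the area is at most $2\pi+2\operatorname{length}(Q\cap\partial H)$. Summing bounds the core area.

Finally, the horoball at any parabolic point of $C_v$ meets $Q$. So these points form boundedly many $\Gamma_v$-orbits. If $v\in\mathcal E$, then by (2) there are at most two other points in $C_v\cap\Lambda$. ∎

## 5. A nonlinear projection lemma

We consider sequences of sets indexed by numbers $r\to\infty$, and put $\delta=e^{-r}$. We write $U\lessapprox V$ for $U\le e^{o(r)}V$. A sequence of uniformly bounded sets $T$ in a line or a circle is *$\alpha$-sparse* if
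$$|T\cap I|_\rho\lessapprox(|I|/\rho)^\alpha$$
uniformly over intervals $I$ and scales $\delta\le\rho\le|I|$.

**Lemma 5.** *Let $0<s<1$. Let $f=f_r$ be functions on a fixed rectangle, bounded in $C^3$, such that $|f_x|$, $|f_y|$ and $\bigl|\partial_x\partial_y\log|f_x/f_y|\bigr|$ are uniformly bounded away from zero. Let $T_1,T_2,T_3$ be $s$-sparse, with $T_1$ and $T_2$ $\delta$-separated. Then there are no sets $Z\subset T_1\times T_2$ with $f(Z)\subset T_3$ and $\#Z\gtrapprox\delta^{-2s}$.*

*Proof.* Suppose there are. Put $\rho=\delta^{1/2}$ and $n=\rho^{-s}$. Let $I$ and $J$ range over the grid intervals of length $\rho$ that meet $T_1$ and $T_2$ respectively. There are $\lessapprox n$ of each, and each contains $\lessapprox n$ points. Let $\theta_{IJ}$ be the value of $f_x/f_y$ at the centre of $I\times J$.

Each set $f(Z\cap(I\times J))$ is covered by $\lessapprox n$ intervals of length $\delta$, and $\#Z\gtrapprox n^4$. By Cauchy–Schwarz and Taylor's formula, there are $\gtrapprox n^5$ tuples $(I,x,x',J,y,y')$, with $x,x'\in T_1\cap I$ and $y,y'\in T_2\cap J$, such that
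$$\theta_{IJ}(x-x')+(y-y')=O(\delta).$$

Apply Cauchy–Schwarz again over the $\lessapprox n^3$ triples $(J,y,y')$. This gives $\gtrapprox n^7$ pairs of tuples with the same $(J,y,y')$. For given $(I,x,x',J)$, there are $\lessapprox n$ possible pairs $(y,y')$. Hence
$$\sum_{I_1,I_2,J}N(I_1,I_2,J)\gtrapprox n^6,$$
where $N(I_1,I_2,J)$ counts the quadruples with $x_i,x_i'\in T_1\cap I_i$ and
$$\theta_{I_1J}(x_1-x_1')-\theta_{I_2J}(x_2-x_2')=O(\delta).$$

We always have $N\lessapprox n^3$. By sparseness, the pairs $I_1,I_2$ within distance $d\ge\rho$ of each other contribute $\lessapprox d^sn^6$. This is negligible for a suitable $d=e^{-o(r)}$. So we can fix $I_1,I_2$ at distance at least $d$, and $\gtrapprox n$ intervals $J$ with $N(I_1,I_2,J)\gtrapprox n^3$.

Put $\lambda_J=\theta_{I_2J}/\theta_{I_1J}$. The hypothesis on the mixed derivative shows that $|\lambda_J-\lambda_{J'}|$ is at least a constant times $d$ times the distance between the centres of $J$ and $J'$. So the uniform measure on the chosen $\lambda_J$ gives mass $\lessapprox\ell^s$ to intervals of length $\ell\ge\rho$.

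Rescale $(T_1\cap I_1)\times(T_1\cap I_2)$ to a $\rho$-separated set $G\subset[0,1]^2$. It has $\lessapprox\ell^{2s}n^2$ points in each ball of radius $\ell\ge\rho$. For a chosen $J$ and a grid interval $K$ of length $\rho$, let $m_K$ count the points of $G$ with $x_1-\lambda_Jx_2\in K$. Then
$$m_K\lessapprox n,\qquad\sum m_K\lessapprox n^2,\qquad\sum m_K^2\gtrapprox n^3.$$
So $\lessapprox n$ of the intervals $K$ together receive $\gtrapprox n^2$ points of $G$. This holds for every chosen $J$, contradicting (Q4). ∎

## 6. Traces on the boundary

From now on, fix a proper set $X$. An *$X$-geodesic* is a geodesic $P_v\cap P_b$, where $v\in X$ crosses $B$. An *$X$-segment* is a segment of an $X$-geodesic.

For distinct $x,y\in\partial B$, let $e(x,y)\in b^\perp$ be the left unit normal of the geodesic from $x$ to $y$. For $|a|<1$, put
$$v(x,y,a)=ab+\sqrt{1-a^2}\,e(x,y).$$
Since $X=-X$, each oriented $X$-geodesic has a *signed label* $a$, possibly more than one, with $v(x,y,a)\in X$.

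### Counting segments

The horoballs cut out horodisks in $P_b$. Call a point of $P_b$ *thick* if it lies in $\Delta_0$. Fix a thick point $o\in P_b$, and a constant $D$ such that every thick point is within $D$ of $\Gamma_bo$. It suffices to make these choices for finitely many $b$ and transport them by $\Gamma$.

Put $|g|=d(o,go)$. The *height* of a point is its distance to $\Gamma_bo$. Inside a horodisk, this is the depth up to $O(1)$. On any geodesic, a point of height $h$ is within $h+1$ of a thick point of that geodesic. Any ball of radius $R$ contains $O(e^R)$ points of $\Gamma_bo$.

A segment $[p,p']$ *represents* $g\in\Gamma_b$ *with error* $h$ if $d(p,o)\le h$ and $d(p',go)\le h$. Define three subsets of $\Gamma_b$:

- $W$ consists of the elements represented with error $D$ by $X$-segments with thick endpoints.
- $W_{\rm exc}$ consists of the identity and the elements represented with error $D$ by *excursions*, that is, chords of the horodisks.
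- $W(R,h)$ consists of the elements represented with error $h$ by $X$-segments of length $R$ along which the height is at most $h$.

A chord of length $R$ subtends a horocyclic arc of length $O(e^{R/2})$. So $W_{\rm exc}$ has $O(e^{R/2})$ elements with $|g|\le R$. Set
$$\beta=\max_b\limsup_{R\to\infty}\frac{\log^+\#\{g\in W:|g|\le R\}}R,\qquad s=\max_b\lim_{\varepsilon\to0}\limsup_{R\to\infty}\frac{\log^+\#W(R,\varepsilon R)}R.$$

The letter $A$ will denote the set of endpoints of the $X$-geodesics that meet some fixed compact subset of $P_b$. Constants may depend on that compact set. By Lemma 4(a), $A$ is compact.

**Lemma 6.** *We have $s\le\beta<1$. If $s=0$, then $\beta\le1/2$.*

*Proof.* Moving the endpoints of a segment to nearby thick points gives
$$\#W(R,h)\le e^{O(h+1)}\,\#\{g\in W:|g|\le R+O(h+1)\}.$$
Hence $s\le\beta$.

No $X$-geodesic is dense in the unit tangent bundle of $\Gamma_b\backslash P_b$. Otherwise $X$ would contain $v(x,y,a)$ for one $a$ and all $x,y$, and these circles cover the exterior of $\overline B$. By ergodicity of the geodesic flow, $A$ is Lebesgue null. Since $A$ is compact, $|A|_{e^{-t}}=o(e^t)$. So the number of $g\in W$ with $t\le|g|<t+1$ is $c_te^t$, where $c_t\to0$.

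Fix a large $L$. Call an $X$-segment a *piece* if it starts at a thick point and ends at the first thick point at distance at least $L$. Let $W_L$ be the set of elements represented by pieces with error $D$.

Cut a piece at its last thick point within distance $L$ of the start. This writes $g\in W_L$ as $g'g''$, with $g'\in W$, $g''\in W_{\rm exc}$, $|g'|\le L+2D$, and $|g'|+|g''|=|g|+O(1)\ge L-O(1)$. Therefore $S_L(\sigma)=\sum_{g\in W_L}e^{-\sigma|g|}$ converges for $\sigma>1/2$, and
$$S_L(1)=O\Bigl(\sum_{0\le t\le L+2D}c_te^{-(L-t)/2}\Bigr)\longrightarrow0\quad\text{as }L\to\infty.$$

Choose $L$, and then $\sigma<1$, with $e^{2D}S_L(\sigma)<1$. Every $X$-segment with thick endpoints is a concatenation of pieces and one segment shorter than $L$. Hence
$$\sum_{g\in W}e^{-\sigma|g|}=O_L\Bigl(\sum_{j\ge0}\bigl(e^{2D}S_L(\sigma)\bigr)^j\Bigr)<\infty,$$
and $\beta\le\sigma<1$.

Now suppose that $s=0$ and $\beta>1/2$. Choose $\varepsilon>0$ with $\#W(R,\varepsilon R)\le e^{R/2}$ for large $R$. Let $g\in W$ satisfy $R\le|g|<R+1$, with $R$ large. If its segment has no excursion longer than $\varepsilon R$, then $g\in W(R,\varepsilon R)$.

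Otherwise $g=g_1g_2g_3$, where $g_1,g_3\in W$, $g_2\in W_{\rm exc}$, $|g_2|\ge\varepsilon R-2D$ and $\sum|g_i|\le R+O(1)$. There are at most $\exp\bigl(\beta R-(\beta-\tfrac12)\varepsilon R+o(R)\bigr)$ such products. Both counts have exponent smaller than $\beta$, a contradiction. ∎

### Endpoints of low rays

Give $\partial B$ the visual metric from $o$. Let $\xi(t)$ be the ray from $o$ to $\xi$, and $h_\xi(t)$ its height. If the horodisk based at $p$ is at distance $t_p$ from $o$, the Poisson kernel shows that the signed depth of $\xi(t)$ in it is
$$\min\bigl(t,\,-t-2\log|\xi-p|\bigr)-t_p+O(1).\tag{3}$$
Put $A(r,h)=\{\xi\in A:h_\xi\le h\text{ on }[0,r]\}$.

**Lemma 7.** *(a) For each $\kappa>0$ there is $C_\kappa$ such that, for $0\le t\le t'\le r$ and every arc $I$ of length $e^{-t}$,*
$$|A(r,h)\cap I|_{e^{-t'}}\le\exp\bigl((s+\kappa)(t'-t)+C_\kappa(h+1)\bigr).$$
*In particular, $A(r,h)$ is $s$-sparse when $h=o(r)$.*

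*(b) If $T\subset\partial B$ is $\alpha$-sparse, then, uniformly in $h\ge0$,*
$$\bigl|\{\xi\in T:\textstyle\max_{[0,r]}h_\xi>h\}\bigr|_\delta\lessapprox e^{\alpha(r-h)}.$$

*Proof.* (a) We have $\log^+\#W(R,h)\le(s+\kappa)R+O_\kappa(h+1)$ for all $R$ and $h$. This follows from the definition of $s$ when $R$ is large and $h/R$ is small, and from the trivial bound $O(e^{R+2h})$ otherwise.

For $\xi\in A(r,h)\cap I$, choose orbit points $go$ and $g'o$ within $h$ of $\xi(t)$ and $\xi(t')$. There are $O(e^h)$ possibilities for $g$. The ray stays at bounded distance from an $X$-geodesic, so $g^{-1}g'\in W(t'-t,h+O(1))$. Finally, $g'$ determines $\xi$ up to $O(e^{h-t'})$.

(b) We may assume $h$ is large. By (3), each $\xi$ in the set is within $O(e^{-t_p-h})$ of a parabolic point $p$ with $t_p\le r-h+O(1)$. The horodisks are disjoint, so the points $p$ with $\lfloor t_p\rfloor=t$ are separated by a constant times $e^{-t}$. Hence $\lessapprox e^{\alpha t}$ of them occur. Each accounts for $\lessapprox e^{\alpha(r-t-h)}$ intervals of length $\delta$. Sum over the $O(r)$ values of $t$. ∎

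### Comparing two boundary planes

**Lemma 8.** *Suppose that $v(x,y,a)$ crosses a second disk $B'$ at a point $z\notin\partial B$. Nearby, write the crossing point as a smooth function $z=f^a(x,y)$. In any local coordinates on $\partial B$ and $\partial B'$, the function $f=f^a$ satisfies $f_x\ne0$, $f_y\ne0$ and $\partial_x\partial_y\log|f_x/f_y|\ne0$.*

*Proof.* Fix $x$ and $a$, and send $x$ to $\infty$. The circles become parallel lines, so $f_y\ne0$. Similarly $f_x\ne0$.

The form $\omega=\partial_x\partial_y\log|f_x/f_y|\,dx\wedge dy$ is unchanged by separate changes of the coordinates $x,y,z$. So we may normalize the two disks. Put $m=(x+y)/2$ and $l=(y-x)/2$. Below, $k$ is a constant depending only on $a$.

*Disjoint closures.* Parametrize $\partial B$ by the null vectors $(\cos x,\sin x,0,1)$, and $\partial B'$ by $(\cos z,\sin z,-\sinh d,\cosh d)$ with $d>0$. Then $v(x,y,a)$ is proportional to $(\cos m,\sin m,k\sin l,\cos l)$. The incidence relation is
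$$\cos(z-m)=\cosh d\cos l+k\sinh d\sin l=c\cos(l-l_0),$$
with constants $c>1$ and $l_0$. Put $w(l)=c\,|\sin(l-l_0)|/\sqrt{c^2-1}$.

*Tangent disks.* Take $\partial B=\mathbb R$ and $\partial B'=\mathbb R+i$, and first suppose that $x,y\ne\infty$. The circle has centre $m+ikl$, and the incidence relation is
$$(z-m)^2=(l+k)^2-(1+k^2).$$
Put $w(l)=|l+k|/\sqrt{1+k^2}$.

In both cases, transversality gives $w>1$, and $f=m+\varphi(l)$ with $|\varphi'|=w/\sqrt{w^2-1}$. Thus
$$\log|f_x/f_y|=\log\left|\frac{1-\varphi'}{1+\varphi'}\right|=\pm2\operatorname{arccosh}w.$$
Moreover,
$$(\operatorname{arccosh}w)''=\frac{w''}{(w^2-1)^{1/2}}-\frac{w\,w'^2}{(w^2-1)^{3/2}}<0,$$
since $w''=-w$ in the first case, and $w''=0\ne w'$ in the second. So $\omega\ne0$.

In the tangent case, the ratio of $|\omega|$ to the Möbius-invariant density $dx\,dy/(y-x)^2$ tends to 2 as $|l|\to\infty$. By continuity, $\omega\ne0$ also when $x$ or $y$ is $\infty$. ∎

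**Proposition 9.** *We have $s=0$, and hence $\beta\le1/2$.*

*Proof.* Suppose not. Then $0<s<1$ by Lemma 6. For some $b$ there are sequences $R\to\infty$ and $1\le h=o(R)$ with $\#W(R,h)\ge e^{sR-o(R)}$. Write $R=2jr$, where the integers $j$ tend to infinity so slowly that $h=o(r)$.

*Fixing the label.* Divide $[-1,1]$ into $O(e^r)$ intervals $I$ of length at most $\delta$. Let $W^I(R,h)$ be defined using only segments with a signed label in $I$. For some $I$ we still have $\#W^I(R,h)\ge e^{sR-o(R)}$. Cutting segments into $j$ equal parts gives $W^I(R,h)\subset W^I(2r,h)^j$. Therefore
$$\#W^I(2r,h)\gtrapprox\delta^{-2s}.$$

*A large subset of a product.* For each $g\in W^I(2r,h)$, take a representing segment and a thick point within $h+1$ of its midpoint. Move that point to within $D$ of $o$ by some $g_0\in\Gamma_b$. The endpoints $x,y$ of the moved geodesic lie in $A(r,O(h))$.

The points $g_0o$ and $g_0go$ are within $O(h)$ of $x(r)$ and $y(r)$. So knowing $(x,y)$ up to $\delta$ determines $g$ up to $e^{O(h)}$ choices. We obtain circles $v(x,y,a')\in X$, with $a'\in I$, whose pairs $(x,y)$ occupy $\gtrapprox\delta^{-2s}$ squares of side $\delta$.

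These circles lie in a fixed compact set of circles of $X$ crossing $B$. Each circle of that set crosses a second disk, by Lemma 4(c), and at least one of the two crossing points is off $\partial B$. Cover the compact set by finitely many coordinate boxes on which Lemma 8 holds with uniform bounds. After passing to a subsequence, one fixed box, with second disk $B'$, contains a fixed proportion of our circles.

Round the pairs $(x,y)$ in this box to a $\delta$-grid. This gives $Z\subset T_1\times T_2$ with $\#Z\gtrapprox\delta^{-2s}$, where $T_1$ and $T_2$ are $s$-sparse by Lemma 7(a).

*The third projection.* Fix $a\in I$ and put $f=f^a$. For each $(x,y)\in Z$, the point $f(x,y)$ is within $O(\delta)$ of a point $z(x,y)\in A'$, where $A'$ is a fixed endpoint set for $B'$. For fixed $x$, the map $f(x,\cdot)$ is uniformly bi-Lipschitz. So the points $z(x,y)$ form an $s$-sparse set, with $O(1)$ values of $y$ for each interval of length $\delta$.

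By Lemma 7(b), the number of $(x,y)\in Z$ for which the ray to $z(x,y)$ exceeds height $h'$ on $[0,r]$ is $\lessapprox\delta^{-2s}e^{-sh'}$. For a suitable $h'=o(r)$, this is less than half of $\#Z$. Discard these pairs. Now $f(Z)$ lies in the $O(\delta)$-neighbourhood of $A'(r,h')$, which is $s$-sparse. This contradicts Lemma 5. ∎

## 7. Thick points at every distance

Let $L_0$ be the set of labels with which circles of $X$ cross a disk at a rank one parabolic point.

**Lemma 10.** *$L_0$ has Lebesgue measure zero.*

*Proof.* Put the parabolic point at $\infty$, with tangent disks bounded by $\mathbb R$ and $\mathbb R+i$. The circle is then a line through points $x$ and $x'+i$, and its label is a Lipschitz function of $x-x'$. So it suffices to show that $A-A'$ is null, where $A,A'\subset\mathbb R$ are bounded parts of endpoint sets for the two disks.

We claim that, for $\kappa>0$ and $t,h\ge0$,
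$$\bigl|\{\xi\in A:h_\xi(t)\ge h\}\bigr|_{e^{-t}}=O_\kappa\bigl(e^{(t-h)/2+\kappa t}\bigr).\tag{4}$$

Parametrize the $X$-geodesic ending at $\xi$ from a thick point at bounded distance from $o$. Let $t_0\le t$ be the last thick time up to $t$, and choose an orbit point within $D$ of the position at time $t_0$. For $t_0$ in a given unit interval, there are $O_\kappa(e^{(1+\kappa)t_0/2})$ possible orbit points, because $\beta\le1/2$.

If $t_0=t$, then $h=O(1)$ and the orbit point determines $\xi$ up to $O(e^{-t})$. Otherwise it determines, up to $O(1)$ choices, the horodisk entered at time $t_0$. The base point $p$ of this horodisk has $t_p=t_0+O(1)$. By (3),
$$t-t_0\ge h-O(1)\qquad\text{and}\qquad|\xi-p|=O\bigl(e^{-(t+t_0+h)/2}\bigr).$$
So $O(e^{(t-t_0-h)/2})$ intervals of length $e^{-t}$ suffice for each orbit point. Summing over the unit intervals proves (4).

Since $s=0$, Lemma 7(a) provides an $\varepsilon>0$ with the following property. For every $n$, the points of $A$ or $A'$ satisfying
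$$h_\xi(t)\le\varepsilon t+n\quad\text{for all }t\ge0\tag{5}$$
form a set of upper box dimension less than $1/2$. Differences of such points therefore form a null set.

By (4), the differences $x-x'$ with $\max(h_x(t),h_{x'}(t))\ge\varepsilon t$ have outer measure $O_\kappa(e^{-\varepsilon t/2+2\kappa t})$. For $\kappa=\varepsilon/8$, this is summable over integers $t$. By the Borel–Cantelli lemma, almost every point of $A-A'$ is a difference of two points satisfying (5) for some $n$. Hence $A-A'$ is null. ∎

The next lemma replaces unipotent recurrence. The two sides of a deep cusp excursion carry nearly equal labels, close to a value in $L_0$. So the label can pass a value outside $L_0$ only at bounded depth.

**Lemma 11.** *Let $v_0\in X^\times\setminus\mathcal F_2$. There are a compact neighbourhood $F\subset X^\times$ of $v_0$ in $X$ and constants $c,t_1>0$ with the following property.*

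*For every $v\in F$ and $t\ge t_1$, there are points $\eta_1,\eta_2,\eta_3\in C_v$ at mutual distance at least $c$, elements $\gamma_i\in\Gamma$, and null vectors $\nu_i\perp\gamma_iv$, such that $\|\gamma_iv\|\le1/c$, $c\le\|\nu_i\|\le1/c$, and, uniformly,*
$$e^{-t}\gamma_iw=\langle w,\hat\eta_i\rangle\nu_i+O(e^{-t}\|w\|)\qquad(w\in\mathbb R^4).\tag{6}$$

*Proof.* Choose three disks at which $v_0$ has distinct labels. Choose disjoint closed arcs $J_1,J_2,J_3\subset C_{v_0}$, each with its endpoints in two different ones of these disks. By Lemma 10, there is $\tau_i\notin L_0$ strictly between the two labels at the ends of $J_i$.

Fix $q_0\in P_{v_0}$. For $v$ near $v_0$, choose Möbius maps $g_v$, continuous in $v$, with $g_vv_0=v$ and $g_{v_0}=1$. Let $\Sigma_i$ be the arc of points of $P_v$ at distance $t$ from $g_vq_0$, in the directions $g_vJ_i$.

If $F$ is small and $t$ is large, the endpoints of $\Sigma_i$ lie in the half-spaces over two disks whose labels are on opposite sides of $\tau_i$. The closed half-spaces over the disks are disjoint and locally finite. So some subarc of $\Sigma_i$ lies in $\Delta$ and joins two boundary planes $P_b$ and $P_{b'}$ with
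$$|\langle v,b\rangle|\le\tau_i<|\langle v,b'\rangle|<1.$$

We claim that this subarc comes within a uniformly bounded distance of $\Delta_0$. Otherwise there is a sequence of such subarcs lying deeper and deeper in horoballs. Each horoball has rank one, and $B,B'$ are the two disks tangent at its base point.

After applying $\Gamma$ and passing to a subsequence, we may assume that the base point is $\infty$ and that $B,B'$ are fixed half-planes. The circles are then lines, or have radii tending to infinity. Using the parabolic stabilizer, we may assume that they meet $\partial B$ in a fixed bounded set. A subsequence converges to a line in $X$. It crosses $B$ and $B'$ by Lemma 4(a), and its two labels are equal. They must equal $\tau_i$, contrary to $\tau_i\notin L_0$. This proves the claim.

So there are $q\in\Sigma_i$ and $\gamma_i\in\Gamma$ with $\gamma_iq$ in a fixed compact set. Let $\eta_i$ and $\eta_i^-$ be the forward and backward endpoints of the geodesic from $g_vq_0$ through $q$. Let $\phi$ be the translation along this geodesic that takes $q$ to $g_vq_0$. Then $\gamma_i=\psi\phi$, with $\psi$ in a fixed compact subset of $\mathrm{PSL}_2(\mathbb C)$.

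The map $\phi$ multiplies $\hat\eta_i^-$ by $e^t$ and $\hat\eta_i$ by $e^{-t}$. It fixes their orthogonal complement, which contains $v$. All the assertions follow with $\nu_i=\psi\hat\eta_i^-/\langle\hat\eta_i^-,\hat\eta_i\rangle$. ∎

## 8. Proof of Theorem B

Let $F$ be a neighbourhood as in Lemma 11. A *pencil* is a line $\tau\mapsto u+\tau\nu$ in $\mathcal C$, where $\nu\ne0$ is null and orthogonal to $u$. Its circles are tangent to each other at the point represented by $\nu$.

**Step 1: every pencil meets $F$ in a set of Assouad dimension zero.** Suppose that $T=\{\tau:u+\tau\nu\in F\}$ has Assouad dimension $\alpha>0$. Then there are $\delta=e^{-r}\to0$ and intervals $I$ of length $e^{-t}$ with $|T\cap I|_{\delta|I|}\gtrapprox\delta^{-\alpha}$. By subdividing, we may assume that $t$ exceeds any fixed constant.

Choose $\tau_0\in T\cap I$, and put $T'=e^t(T\cap I-\tau_0)\subset[-1,1]$. Then $|T'|_\delta\gtrapprox\delta^{-\alpha}$, and $T'$ is $\alpha$-sparse by the definition of Assouad dimension.

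Apply Lemma 11 to $v=u+\tau_0\nu$ and $t$. The three points $\eta_i$ are separated, so one of the numbers $|\langle\nu,\hat\eta_i\rangle|$ is bounded below. For this $i$, put $u'=\gamma_iv$ and $\nu'=e^{-t}\gamma_i\nu$. By (6), $\|\nu'\|$ is bounded above and below. The circles $u'+\tau\nu'$, for $\tau\in T'$, lie in a fixed compact subset of $X^\times$, by Lemma 4(b).

By compactness, we may pass to a subsequence and restrict to an interval of fixed length, keeping $|T'|_\delta\gtrapprox\delta^{-\alpha}$, so that the following holds. All the circles cross one fixed disk, uniformly transversally, at a point $z(\tau)$ bounded away from the point represented by $\nu'$. Differentiating $\langle u'+\tau\nu',\hat z(\tau)\rangle=0$ shows that $z$ is uniformly bi-Lipschitz.

Thus $z(T')$ is an $\alpha$-sparse subset of an endpoint set $A$, with $|z(T')|_\delta\gtrapprox\delta^{-\alpha}$. By Lemma 7(b), $|A(r,h)|_\delta\gtrapprox\delta^{-\alpha}$ for some $h=o(r)$. This contradicts Lemma 7(a), since $s=0$.

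Countably many neighbourhoods $F$ cover $X^\times\setminus\mathcal F_2$, and $\mathcal F_2$ is countable. We conclude:

$(*)$ *Every pencil meets $X^\times$ in a countable union of sets of upper box dimension zero.*

**Step 2: $F$ has Assouad dimension zero.** Suppose that its Assouad dimension exceeds $2\alpha>0$. We construct a blow-up of positive Hausdorff dimension, in the manner of Furstenberg [F].

There are arbitrarily small dyadic cubes $Q_0\subset\mathbb R^4$, with arbitrarily large $N$, such that $F$ meets at least $2^{2\alpha N}$ of the subcubes $N$ generations below $Q_0$. Choose one point of $F$ in each of these subcubes, and let $\mu$ be the uniform probability measure on the chosen points.

Among the subcubes $Q$ lying $j$ generations below $Q_0$, for $0\le j\le N$, choose one that maximizes $2^{\alpha j}\mu(Q)$. Then
$$1\le2^{\alpha j}\mu(Q)\le2^{\alpha N+4(N-j)-2\alpha N},$$
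so $N-j\ge\alpha N/4$. By maximality, each subcube $i\le N-j$ generations below $Q$ has mass at most $2^{-\alpha i}\mu(Q)$.

Take a sequence of such cubes $Q$ with $N\to\infty$ and sides $e^{-t_n}\to0$, and points $v_n\in F\cap Q$. Push the normalized measures $\mu|_Q$ forward by $v\mapsto e^{t_n}(v-v_n)$. A weak limit gives mass $O(\ell^\alpha)$ to balls of radius $\ell$. Its support $Y$ therefore has Hausdorff dimension at least $\alpha$.

Apply Lemma 11 to $(v_n,t_n)$. Pass to a subsequence along which
$$v_n\to v,\qquad\gamma_{i,n}v_n\to u_i,\qquad\eta_{i,n}\to\eta_i,\qquad\nu_{i,n}\to\nu_i.$$
Every $w\in Y$ is a limit of vectors $w_n$ with $v_n+e^{-t_n}w_n\in F$. Hence $w\in v^\perp$. By (6) and Lemma 4(b),
$$u_i+\langle w,\hat\eta_i\rangle\nu_i\in X^\times\qquad(i=1,2,3).$$

The $\eta_i$ are distinct points of $C_v$, so the three functionals $\langle\cdot,\hat\eta_i\rangle$ are linear coordinates on $v^\perp$. By $(*)$, each coordinate of $Y$ takes values in a countable union of sets of upper box dimension zero. So $Y$ has Hausdorff dimension zero, a contradiction.

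**Step 3: conclusion.** Let $v\in(X\cap\mathcal C^*)\setminus\mathcal E$. There are three cases.

- If $v\notin X^\times$, then $v$ is isolated in $X$ by Lemma 4(b).
- If $v\in\mathcal F_2$, then $\Gamma_v$ is non-elementary by Theorem A, so $v$ is isolated by Lemma 3.
- Otherwise Step 2 applies.

In every case, $v$ has a neighbourhood in $X$ of Assouad dimension zero. A finite cover gives the first assertion of Theorem B. Since $\mathcal E$ is countable, $X\cap\mathcal C^*$ has packing dimension zero.

Finally, let $(O_j)$ be a countable base of nonempty open sets of $\mathcal C_\Lambda$. A separating circle whose orbit is not dense lies in one of the proper sets $\mathcal C_\Lambda\setminus\Gamma O_j$. So the set of all such circles has packing dimension zero, and hence Hausdorff dimension zero. ∎
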